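# Mind the Gaps: Incentive Efficiency of Large Double Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wilson (1985) showed that large double auctions are interim incentive efficient, provided that their equilibrium strategies are differentiable with derivatives bounded uniformly in the size of the market. We show that this hypothesis can fail and that the conclusion does not need it. With smooth positive densities and comparable numbers of buyers and sellers, every large $k$-double auction has an equilibrium that is exactly incentive efficient. For $0<k<1$, however, there are smooth environments in which no large balanced market has a continuous symmetric equilibrium with trade. For such $k$, every large market also has a nearly truthful equilibrium that is Pareto dominated. We construct equilibria by solving the incentive constraints approximately and then removing the error with small gaps in the distributions of bids.

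## 1 Introduction

Many markets collect orders and clear them at a single price. Stock exchanges, for example, open and close in this way. Because an order can move the price, traders shade their orders and some gains from trade are lost. Some loss is unavoidable when values are private (Myerson and Satterthwaite, 1983). The relevant test is therefore whether another trading rule, facing the same private information, could make the traders better off whatever their values. A rule that cannot be improved in this sense is *interim incentive efficient* (Holmström and Myerson, 1983).

Wilson (1985) argued that the double auction passes this test once the market is large. His theorem is conditional. It assumes symmetric equilibria whose strategies are differentiable, with derivatives that stay bounded as the market grows. Later work established that equilibria with trade exist and that bids converge quickly to values. To our knowledge, it has neither verified Wilson's assumption nor removed it. So the question remains: is a large double auction incentive efficient?

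We answer this question for smooth densities and a bounded ratio of buyers to sellers. Our main result (Theorem 2) is that every sufficiently large double auction has an incentive efficient equilibrium. The efficiency is exact and holds in the finite market. The choice of equilibrium matters, however. If both sides can influence the price, the same market has another equilibrium that all types of all traders would gladly abandon for a different mechanism.

Wilson's assumption could not have delivered this result, because it is false in general (Theorem 3). Let $F$ and $G$ be the distributions of costs and values, and let $k$ be the weight on the upper end of the interval of market-clearing prices. The relevant object is
$$H(t)=F(t)^{1-k}\,(1-G(t))^{k}.$$
If $H$ has a single, nondegenerate critical point, large markets have smooth equilibria. If $H$ has a nondegenerate local minimum, an arbitrarily small smooth change in $G$ eliminates continuous equilibria from all large balanced markets.

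Our construction therefore uses discontinuous strategies. In a large market the first-order conditions can be solved up to an error smaller than any given power of the number of traders. To remove that error we use *splits*. A split is a short range of bids in which first only buyers bid, then nobody bids, and then only sellers bid. It respects incentives exactly, and it displaces the bid distributions slightly. We show that these displacements can cancel the error.

Splits also govern efficiency. The auction is efficient when its ranking of traders agrees with a ranking by virtual values derived from positive welfare weights. These virtual values must climb from zero to one, and they cannot climb along a run of splits. Equilibria with few splits are thus efficient, while those made mostly of splits are not.

Section 2 sets out the model, and Section 3 illustrates a split. Section 4 constructs equilibria, Section 5 determines their efficiency, and Section 6 studies continuous equilibria. Section 7 discusses related work and Section 8 concludes. Longer proofs are in the Appendix.

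## 2 Model

There are $m$ buyers, each wanting one unit of a good, and $n$ sellers, each owning one. Buyers' values have distribution $G$ and sellers' costs have distribution $F$. All types are independent and privately known. The densities $f$ and $g$ are positive and $C^\infty$ on $[0,1]$. A trader's payoff is his type if he ends up with a unit, less his net payment.

In the *$k$-double auction*, $k\in[0,1]$, each of the $N=m+n$ traders submits a bid in $[0,1]$. The $n$ highest bidders end up with the units, with ties broken at random. Writing $\bar k=1-k$, trade occurs at the price $\bar k\,t_{(m)}+k\,t_{(m+1)}$, where $t_{(j)}$ is the $j$th lowest bid.

An *equilibrium* is a symmetric pure Bayesian Nash equilibrium $(B,S)$ in which $B(v)\le v$, $S(c)\ge c$, and trade has positive probability. We fix $K\ge1$ and assume $1/K\le m/n\le K$. A statement holds in *every large market* if it holds for all such $m,n$ with $N$ large enough.

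A direct mechanism is *feasible* if it is Bayesian incentive compatible, assigns the $n$ units to distinct traders, and runs no expected deficit. It may be random or asymmetric, and it may depend on $F$ and $G$.

**Definition 1.** An equilibrium is *incentive efficient* if no feasible mechanism gives every type of every trader at least his equilibrium interim payoff, and some type more.

### 2.1 Bid Paths

Let $u(t)$ and $w(t)$ be the probabilities that a given seller and a given buyer bid below $t$. Write $q=(u,w)$ and
$$c=F^{-1}(u),\qquad v=G^{-1}(w),\qquad x=v-t,\qquad y=t-c.$$
With increasing strategies, $v$ and $c$ are the types who bid $t$, and $x$ and $y$ are the amounts by which they shade. A dot denotes $d/dt$.

We use index 1 for buyers and 2 for sellers. A trader who bids $t$ ends up with a unit if at least $m$ other bids are below $t$. Let $P_i(q)$ be the probability of this event. Let $M_i(q)$ be the probability that he trades and his bid enters the price. This requires exactly $m$ other bids below $t$ for a buyer, and exactly $m-1$ for a seller. Conditional on either event, the quantity traded, $Q$, has distribution
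$$\Pr(Q=j)\ \propto\ j\binom mj\binom nj\rho^{\,j},\qquad \rho=\frac{u(1-w)}{w(1-u)}.\tag{1}$$
Let $X$ and $Y$ be its mean and variance. Differentiating the binomial probabilities gives $dP_i=M_i\theta_i$, where
$$\theta_i=a_{i1}\,du+a_{i2}\,dw,\qquad A=(a_{ij})=\begin{pmatrix}\dfrac Xu&\dfrac{m-X}{w}\\[2mm]\dfrac{n-X}{1-u}&\dfrac X{1-w}\end{pmatrix}.\tag{2}$$

**Lemma 1.** *For $q\in(0,1)^2$:*

1. *$Y\le 2X/3$ and $Y\le X(n-X)/n$.*
2. *$u(1-w)\det A=X^2-\rho(m-X)(n-X)=X-Y+\rho Y>0$.*
3. *If $\rho$ is bounded above and $N$ is large, then $m-X$, $n-X$ and $X/\sqrt\rho$ are at least a constant multiple of $N$.*
4. *On compact subsets of $(0,1)^2$, each $a_{ij}$ and $\det A$ is of exact order $N$, and each of their derivatives is $O(N)$.*

Raising his bid changes the payoff of a buyer with value $\hat v$, and of a seller with cost $\hat c$, by
$$(\hat v-t)\,dP_1-kM_1\,dt\qquad\text{and}\qquad \bar kM_2\,dt-(t-\hat c)\,dP_2.\tag{3}$$
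For $0<k<1$, define
$$r=(r_1,r_2)=\Big(\frac kx,\frac{\bar k}y\Big),\qquad \eta_i=\frac{\theta_i}{r_i}-dt,\qquad \omega_i=M_i\eta_i .$$
At $\hat v=v$ and $\hat c=c$, the expressions in (3) equal $k\omega_1$ and $-\bar k\omega_2$. Both vanish when
$$A(q)\,\dot q=r(q,t).\tag{FOC}$$

A *bid path* is a continuous nondecreasing curve $q$ on an interval $[t_0,t_1]$ with $x,y\ge0$. It starts with $c=x=0$ and ends with $v=1$ and $y=0$. In between, it is piecewise $C^1$ and lies in $(0,1)^2$. It defines strictly increasing strategies
$$B(\hat v)=\min\{t:v(t)\ge\hat v\}\quad(\hat v>t_0),\qquad S(\hat c)=\max\{t:c(t)\le\hat c\}\quad(\hat c<t_1).$$
All other types bid truthfully and never trade. Ties have probability zero.

**Lemma 2.** *Let $0<k<1$, and let $t_0$ and $1-t_1$ be small enough, given $F,G,k$. A bid path defines an equilibrium if, for all $t\in[t_0,t_1]$,*
$$\int_{t_0}^t\omega_1\le0\qquad\text{and}\qquad\int_t^{t_1}\omega_2\le0,\tag{IC}$$
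*with equality on the supports of $dw$ and $du$, respectively.*

## 3 An Illustrative Example

Let $m=n=2$ and $k=1/2$, with uniform distributions. Suppose that the bid $t=1/2$ is made by the buyer $v=3/5$ and the seller $c=2/5$. Then $\rho=4/9$ and $X=13/11$, and (FOC) reads
$$65\dot u+30\dot w=110,\qquad 30\dot u+65\dot w=110.$$
On a smooth path, each side places mass about $22\ell/19$ on the next interval of length $\ell$.

The same bids can be arranged differently. If only buyers bid, their condition alone must hold, and $\dot w=11/3$. They then need an interval of length only $6\ell/19$. The same is true of the sellers. So let the buyers use the lowest $6\ell/19$ of the interval and the sellers the highest $6\ell/19$, and leave the middle $7\ell/19$ empty.

Consider the highest of these buyers, and measure his payoff in units of $M_1$. Raising his bid across the empty range only raises the price, at a cost of $\frac12\cdot\frac{7\ell}{19}$. Raising it further, past the sellers, gains
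$$\Big(\frac1{10}\cdot\frac{65}{22}\cdot\frac{11}3-\frac12\Big)\frac{6\ell}{19}=\frac{7\ell}{38}.$$
To first order he is indifferent between the two ends of the jump in his strategy, and he dislikes every bid in between. The same holds for the lowest of the sellers.

The rearranged path ends where the smooth one does, up to a displacement of order $\ell^2$. That displacement is the instrument we use next.

## 4 Equilibrium in Large Markets

Let $0<k<1$, and take a point $z=(u,w,t)$ at which (FOC) gives $\dot u,\dot w>0$. Decompose the vector field $V=(\dot u,\dot w,1)$ as $V_1+V_0+V_2$, where
$$V_1=(0,\dot w,\tau_1),\qquad V_0=(0,0,\tau_0),\qquad V_2=(\dot u,0,\tau_2),$$
$$\tau_1=\frac{a_{12}\dot w}{r_1},\qquad \tau_2=\frac{a_{21}\dot u}{r_2},\qquad \tau_0=1-\tau_1-\tau_2=\frac{\dot u\dot w\det A}{r_1r_2}>0.\tag{4}$$
With $\eta=(\eta_1,\eta_2)$, we have
$$\eta(V_1)=(0,\tau_0),\qquad \eta(V_0)=(-\tau_0,-\tau_0),\qquad\eta(V_2)=(\tau_0,0).\tag{5}$$

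**Definition 2.** A *split of size $\ell$* follows $V_1$ for time $\ell_1$, then $V_0$ for time $\ell$, and then $V_2$ for time $\ell_2$. Here $\ell_1$ makes $\int\omega_2$ vanish over the first two legs, and $\ell_2$ makes $\int\omega_1$ vanish over the last two. An *arc* is a solution of (FOC) with $\dot u,\dot w>0$.

By (5), the buyers' integral in (IC) is constant on the first leg of a split, falls on the second, and recovers on the third. The sellers' integral behaves in the same way when read from right to left. Hence every bid path made of arcs and splits satisfies (IC). The difficulty is to find one that runs from the lowest types to the highest.

**Theorem 1.** *Let $0<k<1$ and $0<d<1$, and let $\delta>0$ be small enough given $F,G,k,K$. Every large market has an equilibrium whose bid path consists of finitely many arcs and splits, with $t_0<\delta$ and $t_1>1-\delta$. Moreover:*

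1. *On $[\delta,1-\delta]$ we have $x,y=O(1/N)$. Elsewhere $x,y\le2\delta$.*
2. *On the arcs within $[\delta,1-\delta]$, we have $\dot c,\dot v=1+o(1)$. Across each split, $c$ and $v$ rise by $1+o(1)$ times the rise in $t$.*
3. *The splits lie in $[\delta,1-\delta]$ and cover a fraction $d+o(1)$ of it. They come in runs of consecutive splits, and the first splits of the runs cover a fraction $o(1)$. Every point of $[\delta,1-\delta]$ is within $o(1)$ of a run.*

The proof starts from the observation that a given error in (FOC) corresponds to an error in shading that is smaller by a factor $N^2$. Repeated substitution therefore gives very accurate approximate solutions. We then divide the range of bids into short blocks, and use two runs of splits in each block to land exactly on an approximate solution at the end of the block.

Two obstacles arise. First, a split can push the path in only one direction. We therefore aim at an approximate solution that already anticipates a steady push, so that smaller and larger splits correct errors of either sign. Second, the two runs must push in independent directions. This requires a certain determinant to be nonzero, and its leading term turns out to be positive for all distributions.

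## 5 Efficiency in Large Markets

**Theorem 2.**

*(a) For every $k\in[0,1]$, every large market has an incentive efficient equilibrium.*

*(b) For $0<k<1$, every large market also has an equilibrium to which some feasible mechanism is strictly preferred by every type of every trader.*

*In both cases the strategies are strictly increasing and have finitely many jumps.*

Both parts use virtual values. Let $\alpha_1$ and $\alpha_2$ be probability measures on $[0,1]$, interpreted as welfare weights on buyers' and sellers' types. Define
$$\varphi_1(v)=v+\frac{G(v)-\alpha_1([0,v])}{g(v)},\qquad \varphi_2(c)=c+\frac{F(c)-\alpha_2([0,c])}{f(c)}.\tag{6}$$
In an incentive compatible mechanism, a trader's interim payoff is Lipschitz in his type, with derivative equal to his probability of holding a unit. Integration by parts gives
$$\text{weighted welfare}=\mathbb E[\text{total virtual value of the holders}]-\mathbb E[\text{total payment}].\tag{7}$$

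Fix $\varepsilon_0\in(0,1/4]$ such that $\varepsilon_0|f'/f|$ and $\varepsilon_0|g'/g|$ are everywhere below $1/4$.

**Lemma 3.** *An equilibrium given by a bid path is incentive efficient if $x,y\le\varepsilon_0$ everywhere and $\dot c,\dot v\ge9/10$ on a set of bids $E$ of measure $|E|\ge1-\varepsilon_0$.*

*Proof.* Let $p(t)=|E\cap[0,t]|/|E|$, so that $|p(t)-t|\le\varepsilon_0$. Put $\varphi_1=p\circ B$ and $\varphi_2=p\circ S$. Each runs from 0 to 1, is within $2\varepsilon_0$ of the identity, and has Lipschitz constant at most $\frac{10}9\cdot\frac43<\frac32$. Solving (6) for $\alpha_1$ gives a measure of mass one with density
$$g\,\big[2-\varphi_1'+(v-\varphi_1)g'/g\big]>0.$$
The same holds for $\alpha_2$.

Every trader's virtual value is the same nondecreasing function $p$ of his bid. The auction therefore gives the units to the highest virtual values, and its payments sum to zero. By (7), it maximizes weighted welfare over all feasible mechanisms. Since the weights have positive densities and interim payoffs are continuous, no Pareto improvement exists. ∎

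For $0<k<1$, part (a) follows from Lemma 3 and Theorem 1 with $d$ and $\delta$ small. Part (b) takes $d$ close to one. The Appendix proves (b) and treats $k\in\{0,1\}$.

**Remark 1.** The dominating mechanism in (b) is individually rational, because it improves on an equilibrium. It can also be made to balance the budget ex post. Order the traders in a cycle, and charge each his interim payment minus the centered interim payment of the next. Then rebate any remaining surplus in equal shares.

## 6 Continuous Equilibria

Call an equilibrium *continuous* if its strategies are continuous on the types that trade with positive probability. Wilson's hypothesis implies this property.

**Theorem 3.** *Let $0<k<1$.*

*(a) Suppose that $H$ has exactly one critical point in $(0,1)$, and that $H''<0$ there. Then every large market has a continuous, incentive efficient equilibrium whose bid path is a single arc.*

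*(b) Suppose that $H'(t^*)=0<H''(t^*)$ for some $t^*\in(0,1)$. Then there are distributions $\tilde G$, arbitrarily close to $G$ in $C^\infty$, such that the market $(F,\tilde G)$ with $m=n$ has no continuous equilibrium for any sufficiently large $n$.*

Solutions of (FOC) are stable in the direction in which $H$ falls. From a single peak, one can therefore solve outward to both ends. A trough is approached stably from both sides. The distributions to its left determine the path at the trough up to an exponentially small error, and so do the distributions to its right. The two answers need not agree.

**Example.** Part (a) covers uniform distributions, for which $H(t)=t^{1-k}(1-t)^k$. For part (b), take $k=1/2$, $G$ uniform and $f(t)=1+\frac12\sin4\pi t$. At $t^*=1/2$, the function $H^2=F(t)(1-t)$ has first derivative zero and second derivative $\pi-2>0$.

## 7 Related Literature

The closest paper is Wilson (1985). We follow his plan of supporting the auction by welfare weights, which builds on Myerson (1981) and Holmström and Myerson (1983). Lemma 3 asks for control of the strategies only on most of the range of bids, and Theorem 1 supplies equilibria that meet this weaker requirement.

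A second line of work bounds the loss from strategic bidding. Satterthwaite and Williams (1989b) and Rustichini, Satterthwaite and Williams (1994) show that shading is $O(1/N)$, and the latter show that the fraction of surplus lost is $O(1/N^2)$. The system (FOC) appears there in different notation. Satterthwaite and Williams (2002) show that this rate is optimal in the worst case, and Cripps and Swinkels (2006) treat far more general environments. Such bounds do not decide incentive efficiency: on $[\delta,1-\delta]$, the efficient and the dominated equilibria that we construct both have shading $O(1/N)$.

Existence has been studied separately. Williams (1991) proves it for $k=1$ and generic distributions. Jackson and Swinkels (2005) obtain equilibria with trade in mixed strategies, and Fudenberg, Mobius and Szeidl (2007) obtain increasing pure equilibria in large markets. Reny and Perry (2006) and Barelli and Govindan (2024) allow interdependent values with a grid of bids. These papers do not establish exact incentive efficiency. For bilateral trade, Satterthwaite and Williams (1989a) construct smooth equilibria and Leininger, Linhart and Radner (1989) construct step equilibria. A split is an atomless, multilateral relative of one of their steps.

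Our passage from approximate to exact incentive compatibility uses a device found in Best, Quigley, Saeedi and Shourideh (2025, proof of Theorem 1). In a model of communication, they first move a mechanism into the interior of the feasible set, and then cancel the remaining errors by localized corrections whose effects form an invertible matrix. They can adjust the mechanism freely. Here the mechanism is fixed, so each correction must itself be equilibrium behavior. The approximate solutions are slow-manifold expansions (Fenichel, 1979), and the mismatch in Theorem 3(b) is of the kind studied for canard solutions (Benoît, Callot, Diener and Diener, 1981).

## 8 Concluding Discussion

A large double auction has an equilibrium that no mechanism can improve for all traders, even one designed with full knowledge of the distributions. This is Wilson's conclusion, obtained from assumptions on primitives alone. It does not extend to every equilibrium, and it cannot in general be reached through continuous strategies.

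Our argument uses smooth densities and a bounded ratio of buyers to sellers, and it gives no useful estimate of how large the market must be. We also do not claim that the smooth strategies in Theorem 3(a) have uniformly bounded derivatives near the extreme types, since Lemma 3 does not need this. Very unbalanced markets remain to be studied.

## Appendix A: Proofs

The letter $C$ denotes positive constants that do not depend on $m$ or $n$. The symbols $\asymp$ and $\gtrsim$ hide such constants. A function of $t$ is $O_\infty(a)$ if it and each of its derivatives is $O(a)$.

With $b_{i1}=a_{i1}f(c)$ and $b_{i2}=a_{i2}g(v)$, the system (FOC) becomes
$$b_{11}\dot c+b_{12}\dot v=k/x,\qquad b_{21}\dot c+b_{22}\dot v=\bar k/y.$$
Since $\det A>0$, a solution has $\dot c,\dot v\ge0$ exactly when
$$\frac{a_{21}}{a_{11}}\ \le\ \frac{r_2}{r_1}=\frac{\bar kx}{ky}\ \le\ \frac{a_{22}}{a_{12}}.\tag{8}$$
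The left inequality binds when $\dot v=0$ and the right when $\dot c=0$. On compact subsets of $(0,1)^2$, the two bounds differ by a factor $1+O(1/N)$.

*Reflection* replaces each bid and type by one minus itself, and exchanges buyers with sellers and $k$ with $\bar k$. It preserves the model.

### A.1 Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* The hypergeometric generating polynomial $\sum_j\binom mj\binom njs^j$ has only real negative roots (Vatutin and Mikhailov, 1982). So does its derivative. Hence $Q-1$ is a sum of $\min(m,n)-1$ independent Bernoulli variables. It follows that $Y\le X-1$, that $Y\le X-X^2/n$, and that the third cumulant is at least $-Y$.

The ratio of consecutive probabilities in (1) is $\rho(m-j)(n-j)/(j(j+1))$. Thus, for any function $\phi$,
$$\mathbb E[Q(Q-1)\phi(Q)]=\rho\,\mathbb E[(m-Q)(n-Q)\phi(Q+1)].$$
Taking $\phi=1$ gives part 2.

Next take $\phi(j)=j$. Since $(m-Q)(n-Q)$ decreases in $Q$, we get
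$$\mathbb E[Q^2(Q-1)]\le(X+1)\,\mathbb E[Q(Q-1)].$$
With the bound on the third cumulant, this yields $(2X-3)Y\le X(X-1)$. So $Y\le2X/3$ when $X\ge3$. When $X\le3$, use $Y\le X-1$. This proves part 1.

Suppose $\rho\le R$. If $X\le\min(m,n)/2$, then $m-X,\,n-X\gtrsim N$. Otherwise part 2 gives $R(m-X)(n-X)\ge X^2-(1+R)X\gtrsim N^2$, with the same conclusion. In both cases $X^2\ge\rho(m-X)(n-X)\gtrsim\rho N^2$. This proves part 3. Part 4 follows because the derivatives of $X$ and $Y$ in $\log\rho$ are cumulants of $Q$, each of which is $O(N)$. ∎

*Proof of Lemma 2.* Take a buyer with value $\hat v$, and let $\hat t=\max\{B(\hat v),t_0\}$. All bids at or below $t_0$ give him zero. By (3), moving from $\hat t$ to $t\in[t_0,t_1]$ gains
$$k\int_{\hat t}^t\omega_1+\int_{\hat t}^t(\hat v-v(s))\,dP_1 .$$
The first term is nonpositive by (IC), and the second by monotonicity. Above $t_1$ we have $w=1$ and $u=F(t)$, so $dP_1=M_1\,du/u$. His marginal payoff there is at most $M_1[(1-t)f(t)/F(t)-k]$, which is nonpositive when $1-t_1$ is small. Reflection gives the result for sellers. ∎

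### A.2 Two Preliminary Lemmas

Here $0<k<1$.

**Lemma 4 (Approximate solutions).** *Fix $J\ge10$, and let $e=O_\infty(1)$ be an $\mathbb R^2$-valued function on $[\delta/2,1-\delta/2]$. There is a curve $q^e=(F,G)+O_\infty(1/N)$ on this interval, with $x,y\asymp1/N$, such that*
$$A(q^e)\dot q^e-r(q^e,t)=e+O_\infty(N^{1-J}).$$
*Write $q^\circ$ for the curve with $e=0$. If $e=O_\infty(\lambda N^2)$ with $\lambda\le N^{-2}$, then $q^e-q^\circ=O_\infty(\lambda)$.*

*Proof.* Let $q_0=(F,G)$, and define
$$R^j=A(q_j)\dot q_j-e,\qquad q_{j+1}=\big(F(t-\bar k/R^j_2),\ G(t+k/R^j_1)\big).$$
By Lemma 1 and induction, $R^j_i\asymp N$ and $q_j-q_0=O_\infty(1/N)$. A change of $O_\infty(a)$ in $q_j$ changes $R^j$ by $O_\infty(Na)$. A change of $O_\infty(a)$ in $R^j$ changes $q_{j+1}$ by $O_\infty(a/N^2)$. Hence $q_j-q_{j-1}=O_\infty(N^{-j})$.

Take $q^e=q_J$. Since $r(q_J,t)=R^{J-1}$, the error is $R^J-R^{J-1}=O_\infty(N^{1-J})$. The same two estimates give the last claim by induction. ∎

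**Lemma 5 (Reaching the ends).** *Let $\delta$ be small and $N$ large. Suppose that at $t=\delta$ we have $x,y\asymp 1/N$, and that (FOC) gives $\dot c,\dot v=1+o(1)$. Then the solution extends backward as an arc to some $t_0\in(0,\delta)$ at which $c=x=0$. By reflection, the corresponding statement holds at $1-\delta$.*

*Proof.* In this proof, constants do not depend on $\delta$. Let $(t_0,\delta]$ be the maximal interval on which the solution exists with $c,x,y,\dot c,\dot v>0$. On it, $c<t<v\le2\delta$ and $\rho\asymp c/v\le1$. Lemma 1 and (8) give
$$b_{21}\asymp N,\qquad L:=b_{22}/b_{21}\le\bar L,\qquad b_{11}\gtrsim N/\sqrt{cv}\gtrsim N/\delta,\qquad x\le C\delta y,$$
for a constant $\bar L\ge1$.

***Step 1: $y\gtrsim1/N$.*** The quantity $y-\bar Lx$ lies in $[y/2,y]$. Its derivative is
$$1+\bar L-\dot c-\bar L\dot v\ \le\ 1+\bar L-\bar k/(yb_{21}),$$
which is negative when $y\le1/(CN)$. At $t=\delta$, the sellers' condition gives $y\gtrsim1/N$. The bound therefore persists as $t$ falls. In particular, $yb_{11}\gtrsim1/\delta$, so $yb_{11}>k$.

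***Step 2: $\Lambda:=\bar k/(yb_{22})\ge1+\varepsilon$, where $\varepsilon=1/(20\bar L)$.*** Note that $\Lambda=\dot v+\dot c/L$. Put
$$\Phi=b_{22}(y-Lx)/\bar k,\qquad\text{so that}\qquad 1-C\delta\le\Lambda\Phi\le1 .$$
At $t=\delta$ we have $\Lambda\ge1+1/\bar L-o(1)$, so $\Phi<1/(1+2\varepsilon)$.

Suppose $\Phi=1/(1+2\varepsilon)$ at some point. There $\dot v\le\Lambda\le1+2\varepsilon$ and $\dot c\le2\bar L$. We have
$$y\,\frac{\dot\Phi}{\Phi}=y\,\frac{\dot b_{22}}{b_{22}}+\frac y{y-Lx}\big(1+L-L\Lambda-\dot Lx\big),$$
$$\frac{\dot b_{22}}{b_{22}}=\frac YX\frac{\dot\rho}{\rho}+O(1),\qquad\frac{\dot L}{L}=\frac n{n-X}\frac YX\frac{\dot\rho}{\rho}+O(1).$$
So the total coefficient of $y(Y/X)\dot\rho/\rho$ lies in $[1-C\delta,1]$. Also $\dot\rho/\rho\ge-\dot v\,(1/v+C)$, $y\le v$ and $Y/X\le2/3$. Therefore
$$y\,\dot\Phi/\Phi\ \ge\ 1-2\varepsilon\bar L-\tfrac23(1+2\varepsilon)-C\delta>0 .$$
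Thus $\Phi$ cannot reach $1/(1+2\varepsilon)$ as $t$ falls. This gives $\Lambda\ge1+\varepsilon$ for small $\delta$.

***Step 3: The endpoint.*** By monotonicity, the solution has a limit at $t_0$. Step 1 gives $t_0\ge y(t_0)>0$. Suppose that $c(t_0)>0$. Then $x(t_0)>0$ by (8), so the solution extends past $t_0$. By maximality, $\dot c$ or $\dot v$ vanishes at $t_0$. We use
$$\frac d{dt}\log\frac{r_2}{r_1}=\frac{\dot v-1}x+\frac{\dot c-1}y.\tag{9}$$

If $\dot c(t_0)=0$, then $\dot v=\Lambda\ge1+\varepsilon$. Since $X$ decreases in $w$, the derivative of $\log(a_{22}/a_{12})$ is at most $C\dot v/v\le C\dot v/y$. Because $x\le C\delta y$, expression (9) is strictly larger. The right inequality in (8) then fails just after $t_0$, a contradiction.

If $\dot v(t_0)=0$, then $\dot c=k/(xb_{11})<y/x$, so (9) is negative. But $a_{21}/a_{11}$ is nondecreasing in $u$, because $Y\le X(n-X)/n$. The left inequality in (8) then fails just after $t_0$, again a contradiction.

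Hence $c(t_0)=0$. Finally, $k/x\ge a_{11}\dot u\ge\dot u/u$, and the integral of $\dot u/u$ diverges at $t_0$. So $x(t_0)=0$. ∎

### A.3 Proof of Theorem 1

We work in the tube $|q-q^\circ(t)|\le N^{-3}$. The derivative of $A^{-1}r$ in $q$ is $O(N^2)$ there. Hence, throughout the tube,
$$\dot c,\dot v=1+O(1/N),\qquad\tau_1,\tau_2\asymp1,\qquad \tau_0\asymp1/N.$$

Write $O^*(a)$ for a quantity that is $O(N^\kappa a)$, where $\kappa$ is an absolute constant. In particular, $\kappa$ does not depend on $J$ or on the integer $p$ chosen in Step 3. In the tube, $1/\tau_0$, $V_i$, $\eta_i$, $d\log M_i$ and their derivatives up to any fixed order are $O^*(1)$.

***Step 1: The displacement caused by a split.*** Start a split of size $\ell$ at a point $z$ within $N^{-4}$ of $q^\circ$, with $\ell$ at most a large negative power of $N$. Divide each $\omega_i$ by the constant $M_i(z)$.

By (5), the integrands that define $\ell_1$ and $\ell_2$ equal $\pm\tau_0(z)(1+O^*(\ell))$. So $\ell_1$ and $\ell_2$ are uniquely determined in $[\ell/2,2\ell]$. They are continuous in $(z,\ell)$ and equal $\ell+O^*(\ell^2)$.

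Let $z'$ be the end of the split. Let $z''$ be the point with the same $t$ on the arc through $z$. Then $z'-z''=O^*(\ell^2)$. Both $\omega_i$ integrate to zero along the split and along the arc. Apply Stokes' theorem to the loop formed by the split, the segment $z'z''$ and the reversed arc. Its area bivector is $\frac12\ell^2\Sigma+O^*(\ell^3)$, where
$$\Sigma=V_1\wedge V_0+V_1\wedge V_2+V_0\wedge V_2=V\wedge V_2+V_1\wedge V_0 .$$
Define $\mu_i=d\omega_i(\Sigma)/M_i$. Let $Z$ be the vector field with zero $t$-component and $\eta(Z)=-\mu/2$. We obtain
$$z'-z''=\ell^2Z(z)+O^*(\ell^3).\tag{10}$$

***Step 2: $Z$ and the Lie bracket $[V,Z]$ are independent.*** Write $\mathcal B(\cdot)=d\eta(V,\cdot)\in\mathbb R^2$. We have
$$d\eta_1=\frac{dx}x\wedge(\eta_1+dt)+O(1)\,du\wedge dw,$$
and the same formula holds for $\eta_2$ with $y$ in place of $x$. Up to errors $O(1/N)$,
$$dx(V)=dy(V)=0,\qquad dx(V_2)=-\tau_2,\qquad dy(V_2)=-\tau_1.$$
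Hence, up to errors $O(1)$,
$$\mathcal B(V_2)=\Big(\frac{\tau_2}x,\frac{\tau_1}y\Big),\qquad\mathcal B(\partial_t)=\Big(\frac1x,-\frac1y\Big),\qquad d\eta(V_1,\partial_t)=\tau_1\Big(\frac1x,-\frac1y\Big).$$
Differentiating the binomial probabilities gives
$$d\log M_1=\theta_1-\theta_2+\frac{dw}{1-w},\qquad d\log M_2=\theta_1-\theta_2-\frac{du}u .$$
With $D=r_1-r_2$, it follows that $d\log M_i(V)=D+O(1)$ and $d\log M_i(V_1)=\tau_1D+O(1)$.

Since $\mu_i=(d\eta_i+d\log M_i\wedge\eta_i)(\Sigma)$, equation (5) now gives $\mu=\mathcal B(V_2)+\tau_0\nu$, where
$$\nu=\tau_1\Big(\frac1x,-\frac1y\Big)+D\,(\tau_2,-\tau_1)+O(1).$$
Also by (5), $-2Z$ equals $(\mu_1V_2+\mu_2V_1)/\tau_0$ plus a multiple of $V$. As $\mathcal B(V)=0$,
$$\mathcal B(-2Z)=\frac{\mu_1-\mu_2}{\tau_0}\,(\mu-\tau_0\nu)-\mu_2\,\mathcal B(\partial_t).$$
Using $\tau_1+\tau_2=1+O(1/N)$ and $r_1x+r_2y=1$, we find
$$\begin{aligned}
\det\big(\mu,\mathcal B(-2Z)\big)&=-(\mu_1-\mu_2)\det(\mu,\nu)-\mu_2\det\big(\mu,\mathcal B(\partial_t)\big)\\
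&=\frac{\tau_1\tau_2(x+y)}{(xy)^2}\,\big[1+D(\tau_2y-\tau_1x)\big]+O(N^2)\\
&=\frac{\tau_1\tau_2(x+y)^2}{(xy)^2}\,(\tau_2r_1+\tau_1r_2)+O(N^2)\ \asymp\ N^3 .
\end{aligned}$$

Along $q^\circ$ we have $\mu=O_\infty(N)$ and $V=(\dot q^\circ,1)+O(N^{1-J})$. So for $J$ large, the derivative $V(\mu)$ of $\mu$ along $V$ is $O(N)$ there. The identity $\eta([V,Z])=V(\eta(Z))-\mathcal B(Z)$ then shows that
$$\big|\det\big(\eta(Z),\eta([V,Z])\big)\big|\asymp N^3 .$$
Thus, along $q^\circ$, the vectors $Z$ and $[V,Z]$ form a basis of the $(u,w)$-plane, and the inverse of the basis matrix is $O^*(1)$.

***Step 3: The target curve.*** Let $p$ be a large integer, so that every $O^*(h)$ term below tends to zero. Set
$$h=(1-2\delta)N^{-p},\qquad T=\lceil h^{-2}\rceil,\qquad\bar\ell=\frac{d\,h}{2T},\qquad\lambda=d\,\bar\ell,\qquad J=5p+2 .$$
Then $\bar\ell,\lambda\asymp h^3$ and $T\bar\ell^2=\lambda h/2$.

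Apply Lemma 4 with $e=\lambda AZ$ evaluated along $q^\circ$. Its components are $-\lambda r_i\mu_i/2=O_\infty(\lambda N^2)$. The resulting curve $z^*(t)=(q^e(t),t)$ is within $O(\lambda)$ of $q^\circ$ and satisfies
$$\dot z^*=V(z^*)+\lambda Z(z^*)+O^*(\lambda h^2).\tag{11}$$

***Step 4: Landing on the target.*** Divide $[\delta,1-\delta]$ into blocks $[s,s+h]$. We join $z^*(s)$ to $z^*(s+h)$ by arcs and splits.

Let $\Psi(z)$ be the value of $q$ at time $s$ on the arc through $z$. It is constant on arcs. Let $Z_0$ and $Z_1$ be the values of $Z$ and $[V,Z]$ at $z^*(s)$. At any point within $O^*(h^3)$ of $z^*(t)$, Taylor's formula for the pullback of $Z$ by the flow of $V$ gives
$$d\Psi(Z)=Z_0+(t-s)Z_1+O^*(h^2).\tag{12}$$
By (11) and (12),
$$\Psi(z^*(s+h))-\Psi(z^*(s))=\lambda h\big[Z_0+\tfrac12hZ_1+O^*(h^2)\big].\tag{13}$$

Take $\xi=(\xi_1,\xi_2)$ in a small fixed closed square around $(1,1)$. Starting from $z^*(s)$, follow arcs until time $s+h$, except for two runs. Run $i\in\{1,2\}$ begins at time $s+h(2i-1-d)/4$ and consists of $T$ consecutive splits of size $\bar\ell\sqrt{\xi_i}$.

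Since $d<1$, the runs are disjoint and fit inside the block when the square is small. By (10), the path stays within $O^*(h^3)$ of $z^*$. The mean starting time of the splits in run $i$ is $s+h\sigma_i+O^*(h^3)$, where
$$\sigma_i=\tfrac14\big[2i-1+d(\sqrt{\xi_i}-1)\big].$$
By (10) and (12), the path changes $\Psi$ by
$$\frac{\lambda h}2\sum_{i=1}^2\xi_i\big[Z_0+h\sigma_iZ_1+O^*(h^2)\big].\tag{14}$$

The path ends at $z^*(s+h)$ exactly when (13) equals (14). In the basis $(\lambda hZ_0,\lambda h^2Z_1)$, this condition reads
$$\Gamma(\xi):=\tfrac12\big(\xi_1+\xi_2,\ \xi_1\sigma_1+\xi_2\sigma_2\big)=(1,\tfrac12)+\mathcal R(\xi).$$
The remainder $\mathcal R$ is continuous, and by Step 2 it is $O^*(h)$. The map $\Gamma$ does not depend on $N$. It sends $(1,1)$ to $(1,\frac12)$, with invertible derivative
$$\frac12\begin{pmatrix}1&1\\ \frac14+\frac d8&\frac34+\frac d8\end{pmatrix}.$$
For large $N$, the map $\xi\mapsto\Gamma^{-1}\big((1,\frac12)+\mathcal R(\xi)\big)$ therefore sends the square into itself. Brouwer's theorem gives a solution, and this solution is $(1,1)+o(1)$.

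***Step 5: Completing the path.*** Concatenate the blocks, and extend the path to both ends by Lemma 5. The result is a bid path made of arcs and splits. It satisfies (IC), so it defines an equilibrium by Lemma 2. Properties 1 and 2 hold because the path lies in the tube on $[\delta,1-\delta]$ and is monotone. Property 3 holds because each block contains two runs, each of length $(d/2+o(1))h$ and made of $T\to\infty$ nearly equal splits. ∎

### A.4 Proof of Theorem 2

**Part (a) for $k\in\{0,1\}$.** By reflection, take $k=1$. Truthful bidding is then dominant for sellers, so set $c=t$. The buyers' condition is $b_{11}+b_{12}\dot v=1/x$.

For $0<t\le1-\delta$, let $\mathcal S_t$ be the set of $v\in(t,1)$ at which this equation gives $\dot v\in[\frac9{10},\frac{11}{10}]$. We have $b_{11}+b_{12}\gtrsim N/v$, and $\dot v\to\infty$ as $x\to0$. So for large $N$, the set $\mathcal S_t$ is nonempty and compact, and $x=O(t/N)$ on it.

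At a point where $\dot v=\beta\in\{\frac9{10},\frac{11}{10}\}$,
$$\frac d{dt}\log\big[x(b_{11}+\beta b_{12})\big]=\frac{\beta-1}x+O(1/t).$$
This has the sign of $\beta-1$. Since $\dot v>\beta$ exactly when $x(b_{11}+\beta b_{12})<1$, solutions cannot leave the sets $\mathcal S_t$ as $t$ rises. The images of $\mathcal S_t$ at time $1-\delta$ are therefore nested compact sets. A point in their intersection gives a solution on $(0,1-\delta]$ with $v(0+)=0$ and $\dot v\ge9/10$.

Continue this solution while $v<1$. Now $b_{11}=O(N)$ and $b_{12}\asymp N$, so $x$ stays bounded away from zero. At a first zero of $\dot v$, the product $xb_{11}$ would reach 1 from below. But since $x\le1-t\le\delta$, at such a point
$$\frac d{dt}\log(xb_{11})\le-\frac1x+\frac2{3(1-t)}+C<0,$$
with $C$ independent of $\delta$. Hence $v$ increases to 1, which it reaches at some $t_1<1$.

This is a bid path with $t_0=0$. The buyers' half of the proof of Lemma 2 shows that it defines an equilibrium. Lemma 3 applies with $E=[\delta,1-\delta]$.

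**Part (b).** Take the equilibrium of Theorem 1. Suppose that no feasible mechanism makes every type strictly better off. In what follows, $C$ depends only on $F$ and $G$.

***Step 1: Welfare weights exist.*** Consider the pairs in $C[0,1]^2$ that lie weakly below the buyers' and sellers' interim payoffs in some symmetric feasible mechanism. They form a convex, downward closed set with nonempty interior, and the equilibrium payoffs lie on its boundary. They are therefore supported by a nonzero pair of nonnegative measures.

Lump-sum transfers between the two sides are feasible. So these measures can be normalized to $m\alpha_1$ and $n\alpha_2$, where $\alpha_1,\alpha_2$ are probability measures.

Any symmetric allocation rule that is monotone in each trader's type can be implemented with zero expected total payment. By (7), the equilibrium maximizes expected total virtual value among such rules. From (6),
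$$\varphi_i(s')-\varphi_i(s)\le C(s'-s)\ \text{ for }s<s',\qquad\varphi_2(c)\le Cc,\qquad\varphi_1(v)\ge1-C(1-v).\tag{15}$$
In particular, virtual values have no upward jumps.

***Step 2: Adjacent types are correctly ordered.*** Suppose that the buyers just below $\hat v$ are ranked immediately below the sellers just above $\hat c$, where $\hat v,\hat c\in(0,1)$. Exchange the intervals $(\hat v-\epsilon,\hat v)$ and $(\hat c,\hat c+\epsilon)$ in the ranking. The new rule is still monotone.

Outside an event of probability $O(\epsilon^3)$, the allocation changes only if each interval contains exactly one trader and these two are ranked $m$ and $m+1$. For the fixed market, that event has probability of exact order $\epsilon^2$. Letting $\epsilon\to0$, optimality gives $\varphi_1(\hat v-)\le\varphi_2(\hat c+)$. The same argument applies with buyers and sellers exchanged.

***Step 3: The contradiction.*** Number the splits in order, and let $v_j,c_j$ be the values of $v,c$ at the end of split $j$. If splits $j$ and $j+1$ belong to one run, Step 2 and (15) give
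$$\varphi_1(v_{j+1}+)\le\varphi_1(v_{j+1}-)\le\varphi_2(c_j+)\le\varphi_2(c_j-)\le\varphi_1(v_j+).$$
For all other $j$, we have $\varphi_1(v_{j+1}+)\le\varphi_1(v_j+)+C(v_{j+1}-v_j)$. By Theorem 1, these remaining increments of $v$ sum to at most $1-d+o(1)$.

At the first split, Step 2 and (15) give $\varphi_1(v_1+)\le C\delta$. At the last split, (15) gives $\varphi_1(v_j+)\ge1-C\delta$. Therefore
$$1\le2C\delta+C(1-d)+o(1).$$
This is false when $\delta$ and $1-d$ are small and $N$ is large. ∎

### A.5 Proof of Theorem 3

Let $q^\circ$ be the curve of Lemma 4 with $J=10$, and define
$$\gamma=-(\log H)'=\frac{kg}{1-G}-\frac{\bar kf}F .$$
Along $q^\circ$ we have $kb_{22}-\bar kb_{11}=X\gamma+O(1)$.

**Lemma 6 (Stability).** *Let $q$ and $\tilde q$ be curves within $O(N^{-2})$ of $q^\circ$ on $[s,s']$. Suppose that $q$ solves (FOC) and that $A(\tilde q)\dot{\tilde q}=r(\tilde q,t)+e$, with $|e|\le1$. Let $\Delta=(\Delta_c,\Delta_v)$ be $\tilde q-q$ in the coordinates $(c,v)$.*

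1. *If $\gamma(t)\ge|t-t^*|/C-C/N$ on $[s,s']$ for some $t^*$, then $|\Delta(s')|\le C\sqrt N\,(|\Delta(s)|+\sup|e|)$.*
2. *If $\gamma\ge1/C$ on $[s,s']$, then the term $|\Delta(s)|$ in this bound can be multiplied by $\exp(-N(s'-s)/C)$.*

*By reflection, the same holds in reverse time with $-\gamma$ in place of $\gamma$.*

*Proof.* Both curves have bounded derivatives, and $\dot\Delta=O(N^2|\Delta|+|e|)$. Subtracting their equations, and evaluating all coefficients along $q^\circ$, gives
$$(b_{ij})\,\dot\Delta=\Big(-\frac{k\Delta_v}{x^2},\ \frac{\bar k\Delta_c}{y^2}\Big)+e+O(N|\Delta|+|e|/N).$$
By (8),
$$\frac{\bar kb_{12}}{y^2}-\frac{kb_{21}}{x^2}=\frac{r_1r_2X}{k\bar k}\,\gamma+O(N^2).$$
Put $\chi=(b_{11}\Delta_c+b_{12}\Delta_v)/N$, so that $|\Delta|^2\asymp\chi^2+\Delta_v^2$. Then
$$\begin{aligned}\dot\chi&=-N\beta_1\Delta_v+e_1/N+O(|\Delta|+|e|/N^2),\\ \dot\Delta_v&=N^2\beta_2\chi-N^2\beta_3\gamma\Delta_v+O(N|\Delta|+|e|),\end{aligned}\tag{16}$$
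where
$$\beta_1=\frac k{N^2x^2},\qquad\beta_2=\frac{\bar k}{Ny^2\det(b_{ij})},\qquad\beta_3=\frac{r_1r_2X}{k\bar kN^2\det(b_{ij})}.$$
Each $\beta_i$ is $\asymp1$ and $O_\infty(1)$.

Let $\mathcal E=N\beta_2\chi^2+\beta_1\Delta_v^2$. The leading cross terms in $\dot{\mathcal E}$ cancel, leaving
$$\dot{\mathcal E}=-2N^2\beta_1\beta_3\gamma\Delta_v^2+O(N|\Delta|^2+|e||\Delta|).$$
In case 1, this gives
$$\dot{\mathcal E}\le C\big(1+N\mathbf 1\{|t-t^*|\le C/N\}\big)\mathcal E+C|e|^2 .$$
The coefficient of $\mathcal E$ has a bounded integral, so Gronwall's inequality proves the claim.

In case 2, let $\mathcal E'=\mathcal E-\epsilon\chi\Delta_v$ for a small fixed $\epsilon>0$. Then $\mathcal E'\asymp\mathcal E$, and (16) gives
$$\dot{\mathcal E}'\le-N^2|\Delta|^2/C+C|e||\Delta|\le-N\mathcal E'/C+C|e|^2 .$$
Gronwall's inequality again proves the claim. ∎

**Part (a).** Let $t^*$ be the critical point. Then $\gamma$ has a simple zero at $t^*$, and is negative to its left and positive to its right. Solve (FOC) in both directions from $q^\circ(t^*)$.

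Apply Lemma 6(1) with $\tilde q=q^\circ$, for which $e=O(N^{-9})$. As long as the solution is within $N^{-3}$ of $q^\circ$, it is in fact within $N^{-8}$. It therefore stays that close on all of $[\delta,1-\delta]$, and $\dot c,\dot v=1+O(1/N)$ there. Lemmas 5, 2 and 3 complete the proof.

**Part (b).** Let $m=n$. Choose $\epsilon>0$ such that $\gamma>0$ on $[t^*-3\epsilon,t^*)$ and $\gamma<0$ on $(t^*,t^*+3\epsilon]$. Choose $\delta$ so that both intervals lie in $[\delta,1-\delta]$.

We use the following result of Rustichini, Satterthwaite and Williams (1994, Theorems 2.1 and 3.1). Given $F$, $G$ and $k$, there is a constant $C$ such that, in every equilibrium with $m=n$, all buyers with $v>C/n$ and all sellers with $c<1-C/n$ trade with positive probability. On the types that do so, the strategies are strictly increasing and shading is at most $C/n$.

***Step 1: A continuous equilibrium solves (FOC).*** For large $n$, every $t\in[\delta,1-\delta]$ is the bid of a buyer $v(t)$ and a seller $c(t)$, both continuous in $t$. By (3), for $t<t'$,
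$$\int_t^{t'}(v(t)-s)\,dP_1\ \le\ k\int_t^{t'}M_1\,ds\ \le\ \int_t^{t'}(v(t')-s)\,dP_1 .$$
If $x(t')=0$, the right side would be $o(t'-t)$ as $t\uparrow t'$, which is impossible. So $x>0$. Summing over fine partitions gives $x\,dP_1=kM_1\,dt$. Likewise $y>0$ and $y\,dP_2=\bar kM_2\,dt$.

Both partial derivatives of $P_1$ are positive, so the nondecreasing curve $q$ is Lipschitz. It solves (FOC) almost everywhere, and hence everywhere.

***Step 2: It is within $N^{-4}$ of $q^\circ$ on $[t^*-\epsilon,t^*+\epsilon]$.*** A superscript $\circ$ marks values along $q^\circ$. Since $q-q^\circ=O(1/N)$, inequality (8) gives $x/y=(x^\circ/y^\circ)(1+O(1/N))$.

On $[t^*-3\epsilon,t^*-\epsilon]$, define $W=b_{12}^\circ x-b_{11}^\circ y$. There $r_2^\circ W^\circ=X^\circ\gamma+O(1)$, so $W^\circ\asymp1$. The ratio $\varrho=W/W^\circ$ equals $(x/x^\circ)(1+O(1/N))$ and lies in $(0,C]$. Differentiating and using the buyers' condition,
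$$W^\circ\dot\varrho=\frac k{x^\circ}\Big[\frac{1+O(1/N)}\varrho-1+O(1/N)\Big].$$
Thus $|\varrho-1|$ decays at an exponential rate of order at least $N$ until it is $O(1/N)$. Hence $q-q^\circ=O(N^{-2})$ on $[t^*-2\epsilon,t^*-\epsilon]$.

By Lemma 6(2), the distance at $t^*-\epsilon$ is at most $N^{-8}$. By Lemma 6(1) and continuity, it remains below $N^{-4}$ up to $t^*$. Reflection covers $[t^*,t^*+\epsilon]$.

***Step 3: A family of perturbations.*** Let $\psi\ge0$ be a nonzero smooth function supported in $[1,2]$, and let
$$\psi_j(w)=\exp(-\sqrt j)\,\psi\big(j^3(w-G(t^*))\big).$$
For a sequence $\zeta=(\zeta_j)_{j\ge j_0}$ in $[0,1]$, define $G_\zeta$ by
$$G_\zeta^{-1}=G^{-1}+\sum_{j\ge j_0}\zeta_j\psi_j .$$
As $j_0\to\infty$, we have $G_\zeta\to G$ in $C^\infty$, uniformly in $\zeta$. The perturbation vanishes to infinite order at $t^*$. So for large $j_0$, the function $\gamma$ keeps its simple zero at $t^*$ and its signs nearby. Steps 1 and 2 apply to each $G_\zeta$, and the constants in Lemmas 4 and 6 are uniform in $\zeta$.

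Let $\mathcal A_n$ be the set of $\zeta$ for which (FOC) has a solution on $[t^*-\epsilon,t^*+\epsilon]$ within $N^{-4}$ of the corresponding curve $q^\circ_\zeta$. By the Arzelà–Ascoli theorem, $\mathcal A_n$ is closed in the product topology.

***Step 4: The sets $\mathcal A_n$ are small.*** Let $\zeta,\tilde\zeta\in\mathcal A_n$ differ only in coordinate $n$, and let $q,\tilde q$ be the two solutions. Both are within $O(N^{-2})$ of $q^\circ_\zeta$.

In the environment $\zeta$, the curve $\tilde q$ solves (FOC) with an error $e=(e_1,0)$. The function $e_1$ has constant sign, and
$$|e_1|\asymp N^2\,|\tilde\zeta_n-\zeta_n|\,\psi_n(\tilde w).$$
Since $\dot{\tilde w}\asymp1$, the error is supported in an interval $I$ of length $O(N^{-3})$, located within $O(1/N)$ of $t^*$.

Apply both parts of Lemma 6 forward from $t^*-\epsilon$ and backward from $t^*+\epsilon$. They give $|\Delta|\le\exp(-N/C)$ at both ends of $I$. Inside $I$, the bound $\dot\Delta=O(N^2|\Delta|+|e|)$ gives
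$$|\Delta|\le C\Big(\exp(-N/C)+\int_I|e|\Big).$$
Integrating the first equation in (16) over $I$ therefore yields
$$\int_I|e|=\Big|\int_Ie_1\Big|\le CN\exp(-N/C)+\frac CN\int_I|e| .$$
On the other hand, $\int_I|e|\gtrsim N^{-1}\exp(-\sqrt n)\,|\tilde\zeta_n-\zeta_n|$. So $|\tilde\zeta_n-\zeta_n|\le\exp(-n/C)$ for large $n$.

Now draw the $\zeta_j$ independently and uniformly. By Fubini's theorem, $\Pr(\mathcal A_n)\le\exp(-n/C)$ for large $n$. By the Borel–Cantelli lemma, almost every $\zeta$ lies in only finitely many of the sets $\mathcal A_n$. For such a $\zeta$, Steps 1 and 2 show that the market with $\tilde G=G_\zeta$ has no continuous equilibrium once $n$ is large. ∎
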